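\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf The automorphic potential\\[3mm]
of a holomorphic conformal flow}\\[6mm]
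\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.12\linewidth}
\begin{minipage}[t]{0.72\linewidth}
{\bf Abstract}\\
Locally conformally K\"ahler (LCK) manifolds are quotients of
K\"ahler manifolds by groups of holomorphic homotheties. Ornea and
Verbitsky showed that a compact LCK manifold has an LCK metric with
automorphic potential whenever it carries a holomorphic conformal
flow whose lift to the K\"ahler covering is not isometric. We prove
this in a few lines from Cartan's formula, without using compact
group actions. The potential is given by one integral, and it is
positive. We also prove the converse, in all dimensions.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{LCK manifolds and their conformal flows}

Let $(M,I)$ be a connected complex manifold with $\dim_\C M\geq 2$.
A Hermitian metric on $M$ is {\bf locally conformally K\"ahler} (LCK)
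if its pullback to some Galois covering $\tilde M$ is conformal to a
K\"ahler metric $\tilde\omega$. The deck group $\Gamma$ then rescales
$\tilde\omega$ through a character $\chi:\Gamma\to\R^{>0}$, that is,
$\gamma^*\tilde\omega=\chi(\gamma)\tilde\omega$. We work with the
smallest such covering, so that $\chi$ is injective, and call
$(\Gamma,\chi)$ the {\bf monodromy}. As is customary, the globally
conformally K\"ahler case $\Gamma=\{1\}$ is excluded.

A flow on $M$ lifts to a flow $\rho_t$ on $\tilde M$ commuting with
$\Gamma$. If the flow is holomorphic and conformal, then
$\rho_t^*\tilde\omega$ is a closed multiple of $\tilde\omega$, hence a
constant one, and $\rho_t^*\tilde\omega=e^{ct}\tilde\omega$ for some
$c\in\R$. We say that the flow has {\bf non-isometric lift} if
$c\neq 0$.

The main theorem of Ornea and Verbitsky's paper \cite{OV3} states that
a compact LCK manifold with such a flow admits an automorphic
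potential (\cite[Corollary 2.2]{OV3}). The purpose of this note is to
give a short proof of it which quotes no other result
(Theorem~\ref{main}). In \cite[Theorem 2.3]{OV3} the statement is
complemented by its converse. We prove this too
(Theorem~\ref{equiv}), starting, as in \cite{OV3}, from an embedding
into a Hopf manifold.

\subsection{The Vaisman case}

An LCK form $\omega$ satisfies $d\omega=\theta\wedge\omega$ for a
closed 1-form $\theta$, the {\bf Lee form}. The metric is called
{\bf Vaisman} when $\theta$ is parallel. Kamishima and Ornea
\cite{KO} characterized the conformal classes of Vaisman metrics on
compact manifolds by the existence of a holomorphic conformal action
of $\C$ with non-isometric lift.

On the covering of a Vaisman manifold, a constant multiple $X$ of the
field dual to $\theta$ is holomorphic and satisfies
$\Lie_X\tilde\omega=\tilde\omega$ and $\Lie_{IX}\tilde\omega=0$. The
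function $|X|^2$ is then a K\"ahler potential (\cite{Ve}). For a
general conformal flow, $IX$ does not preserve $\tilde\omega$, and
$|X|^2$ has to be corrected.

\subsection{Automorphic potentials and circle actions}

\begin{definition}
A form or a function $\alpha$ on $\tilde M$ is {\bf automorphic} if
$\gamma^*\alpha=\chi(\gamma)\alpha$ for all $\gamma\in\Gamma$. We say
that $M$ {\bf admits an automorphic potential} if there is a smooth
automorphic function $\phi:\tilde M\to\R$ such that $dd^c\phi$ is a
K\"ahler form.
\end{definition}

Any automorphic K\"ahler form, divided by a positive automorphic
function, is an LCK metric on $M$ with monodromy $(\Gamma,\chi)$. As in
\cite{OV2,OV3}, the metric defined by $dd^c\phi$ may differ from the
original one.

In \cite{OV3}, the main theorem is deduced from the following result.

\begin{theorem}\label{circle}
(\cite[Theorem 1.8]{OV2}) Suppose that $S^1$ acts holomorphically on a
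compact LCK manifold $M$, and that $\chi$ is non-trivial on the
homotopy class of an orbit. Then $M$ admits an automorphic potential.
\end{theorem}

The deduction uses the existence and uniqueness of the Gauduchon
metric to make the flow isometric on $M$, and the Myers--Steenrod
theorem to see that its closure is a torus, inside which a circle is
chosen. Theorem~\ref{circle} is in turn proved by averaging the metric
over the circle, establishing the identity
$dd^c|X|^2=\tilde\omega+\Lie_{IX}^2\tilde\omega$, and averaging again
along the flow of $IX$, so that the Bott--Chern class vanishes.
Positivity of the potential was the subject of a separate paper
\cite{OV6}; see also the book \cite{OV8}. The most direct proof of
Theorem~\ref{circle} known to us is due to Istrati \cite[\S 3]{Is}.
After averaging over the circle, she describes the evolution of
$\tilde\omega$ along $IX$ by means of an auxiliary second order
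differential equation, averages the solution over $[0,2\pi]$, and then
studies its sign.

The idea of moving $\tilde\omega$ along $IX$, and the use of a
trigonometric weight, come from \cite{OV2}. The identities
\eqref{cartan} below are in \cite{Is}, and our formula \eqref{formula}
can be recovered from \cite[(3.5)]{Is} by solving her equation and
setting $t=\pi$. What we add is that this single value of $t$ already
proves the theorem, that it can be reached by integrating one total
derivative, and that the given flow serves as well as a circle. This
removes the Gauduchon metric, the torus, the circle, both averagings
of the metric and the auxiliary equation. Positivity becomes the
inequality $\sin t>0$ on $(0,\pi)$.

\subsection{Potentials and Hopf manifolds}

The next two theorems are used only for the converse.

\begin{theorem}\label{positive}
(\cite[Theorem 2.16 and \S 6]{OV6}) If a compact LCK manifold with
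$\Gamma\cong\Z$ admits an automorphic potential, it admits a positive
one, with the same monodromy.
\end{theorem}

In this situation a positive automorphic function
$\tilde M\to\R^{>0}$ is proper. Hence the regular level sets of a
positive potential are compact strictly pseudoconvex CR manifolds.

\begin{theorem}\label{embedding}
(\cite{OV1}, \cite[\S\S 3--4]{OV5}) Let $M$ be a compact LCK manifold
with $\Gamma=\langle\gamma\rangle\cong\Z$, $\chi(\gamma)<1$, and with a
positive automorphic potential $\phi$. Assume that a regular level set
of $\phi$ bounds a Stein variety with isolated singularities. Then
$\tilde M$ can be realized as a closed complex submanifold of
$\C^N\setminus\{0\}$ on which $\gamma$ acts as an operator
$A\in\GL(N,\C)$ whose eigenvalues lie in the open unit disc.
\end{theorem}

For $\dim_\C M\geq3$ the assumption on the level set always holds, by
the Rossi--Andreotti--Siu theorem, and this is the only use of the
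dimension in the proof (\cite[Remark 1.4 and \S 5]{OV5}). Surfaces are
not discussed separately in \cite{OV3}. In \cite{OV5} they are treated
assuming the global spherical shell conjecture, a proof of which has
recently been announced (\cite{Op}, \cite{Li}). In
Subsection~\ref{surfaces} we verify the assumption for surfaces
independently of that conjecture.

\section{Conformal flows and automorphic potentials}

\subsection{From the flow to the potential}

For a 1-form $\alpha$ we put $I\alpha=-\alpha\circ I$, and for a
function $f$ we put $d^cf=I\,df$. Lengths on $\tilde M$ are given by
$|v|^2=\tilde\omega(v,Iv)$.

\begin{theorem}\label{main}
Let $M$ be a compact LCK manifold carrying a holomorphic conformal flow
with non-isometric lift. Then $M$ admits a positive automorphic
potential.

Explicitly, rescale time so that the lifted flow satisfies
$\rho_t^*\tilde\omega=e^t\tilde\omega$. Let $X$ be its generator, and
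$\sigma_t$ the flow of $IX$. Then
\begin{equation}\label{formula}
\tilde\omega+\sigma_\pi^*\tilde\omega=dd^c\phi,
\qquad\text{where}\qquad
\phi=\int_0^\pi \sigma_t^*\bigl(|X|^2\bigr)\,\sin t\;dt>0 .
\end{equation}
\end{theorem}

\begin{proof}
The field $IX$ is holomorphic and is lifted from the compact manifold
$M$. Hence $\sigma_t$ exists for all $t$, is holomorphic, and commutes
with $\Gamma$. It follows that
$\tilde\omega+\sigma_\pi^*\tilde\omega$ is a K\"ahler form and that
$\phi$ is automorphic, so it suffices to prove \eqref{formula}.

Put $\eta=\tilde\omega(X,\cdot)$ and $f=|X|^2$. Then $\eta(IX)=f$ and
$\tilde\omega(IX,\cdot)=I\eta$, and Cartan's formula gives
\begin{equation}\label{cartan}
d\eta=\Lie_X\tilde\omega=\tilde\omega,\qquad
\Lie_{IX}\eta=df+I\eta .
\end{equation}
Since $\Lie_{IX}$ commutes with $I$, we also have
$\Lie_{IX}(I\eta)=d^cf-\eta$. Therefore
\[
\frac{d}{dt}\,\sigma_t^*\bigl(\sin t\cdot I\eta-\cos t\cdot\eta\bigr)
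=\sigma_t^*\bigl(\sin t\cdot d^cf-\cos t\cdot df\bigr).
\]
Integrate from $0$ to $\pi$ and apply $d$. The left side becomes
$d(\sigma_\pi^*\eta+\eta)=\sigma_\pi^*\tilde\omega+\tilde\omega$, and
the right side becomes $dd^c\phi$.

Finally, $\phi>0$ because $X$ has no zeros. Indeed, if $X$ vanished at
$p$, it would vanish at $\gamma p\ne p$ for
$\gamma\in\Gamma\setminus\{1\}$. Then $\rho_1$ would fix two distinct
points while multiplying their distance by $\sqrt e$.
\end{proof}

\begin{remark}
Compactness of $M$ was needed only to integrate $IX$. When $IX$ is
Killing, \eqref{formula} reduces to the formula
$\tilde\omega=dd^c|X|^2$ of the Vaisman case.
\end{remark}

\begin{remark}
We make no use of the closure $G$ of the flow in the diffeomorphism
group of $M$. In particular we do not need the assertion of
\cite[Theorem 2.1]{OV3} that the group of all lifts of elements of $G$
is connected. As stated, that assertion can fail: for the flow
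$z\mapsto e^tz$ on $(\C^2\setminus\{0\})/\langle-2\rangle$, the group
of lifts is $\R\setminus\{0\}$.
\end{remark}

\subsection{From the potential to the flow}

The following lemma is a one-step version of the averaging in
\cite[\S 2.1]{OV2}. Together with Theorem~\ref{main}, it also gives
Theorem~\ref{circle}, with a positive potential.

\begin{lemma}\label{average}
Let $\rho_t$ be the lift of a holomorphic flow on an LCK manifold $M$,
and suppose that $\rho_1\in\Gamma\setminus\{1\}$. Then the flow is
conformal, with non-isometric lift, for some LCK metric with the same
monodromy.
\end{lemma}

\begin{proof}
Write $\chi(\rho_1)=e^c$. As $\chi$ is injective, $c\neq0$. The
automorphic K\"ahler forms $e^{-ct}\rho_t^*\tilde\omega$ are 1-periodic
in $t$. Hence $\tilde\omega'=\int_0^1e^{-ct}\rho_t^*\tilde\omega\,dt$
is an automorphic K\"ahler form with
$\rho_s^*\tilde\omega'=e^{cs}\tilde\omega'$.
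\end{proof}

\begin{theorem}\label{equiv}
For a compact LCK manifold $M$, the two conditions below are
equivalent.
\begin{description}
\item[(i)] There is an automorphic potential on $\tilde M$.
\item[(ii)] Some LCK metric on $(M,I)$ with the same monodromy has a
holomorphic conformal flow with non-isometric lift.
\end{description}
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that (ii) implies (i). Conversely, let $\phi$
be an automorphic potential.

We first pass to cyclic monodromy, as in \cite{OV4}. The group $\Gamma$
is finitely generated and embeds in $\R^{>0}$, so there is an
isomorphism $(k_1,\dots,k_r):\Gamma\to\Z^r$, and
$\chi=\exp\sum a_ik_i$ with $a_i\in\R$. Using a partition of unity,
choose smooth functions $u_i$ on $\tilde M$ with
$\gamma^*u_i=u_i+k_i(\gamma)$. The function $\phi\exp\sum b_iu_i$
transforms by the character $\chi'=\exp\sum(a_i+b_i)k_i$. Since $M$ is
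compact, it is strictly plurisubharmonic for all small $b\in\R^r$.
Choose such a $b$ with $a+b$ rational and non-zero. Then
$\hat M=\tilde M/\ker\chi'$ is a $\Z$-covering of $M$ with an
automorphic potential.

By Theorems~\ref{positive} and~\ref{embedding} (and
Proposition~\ref{filling} if $\dim_\C M=2$), we may assume that
$\hat M$ is a closed submanifold of $\C^N\setminus\{0\}$ and that
$M=\hat M/\langle A\rangle$, where $A$ is linear and $A^k\to0$ as
$k\to\infty$. By the Remmert--Stein theorem, $V=\hat M\cup\{0\}$ is
analytic.

Let $H\subset\GL(N,\C)$ be the Zariski closure of $\langle A\rangle$,
a commutative algebraic group. (Algebraic groups are used in a similar
way in \cite[\S 3]{OV7} and \cite{OV8}.) We claim that $H$ preserves
$V$. Let $\calo$ be the local ring of $\C^N$ at $0$, $\mathfrak m$ its
maximal ideal, and $J\subset\calo$ the ideal of $V$. For each $k$, the
space $\calo/\mathfrak m^k$ is a finite-dimensional algebraic
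representation of $\GL(N,\C)$. Its subspace
$(J+\mathfrak m^k)/\mathfrak m^k$ is preserved by $A$, hence by $H$.
By Krull's theorem, $J=\bigcap_k(J+\mathfrak m^k)$, so $H$ preserves
the germ of $V$ at $0$. For $h\in H$, $x\in V$ and large $k$, we obtain
$hx=A^{-k}hA^kx\in V$, as claimed.

The group $H$ has finitely many components, and the exponential map of
a connected commutative Lie group is surjective. Thus $A^m=e^\xi$ for
some $m\geq1$ and some $\xi$ in the Lie algebra of $H$. The flow
$e^{t\xi}$ preserves $\hat M$ and commutes with $A$, so it descends to
a 1-periodic holomorphic flow on $M$. Let $\rho_t$ be the lift of this
flow to $\tilde M$. Then $\rho_1$ belongs to $\Gamma$, and
$\rho_1\neq1$ because it induces $A^m$ on $\hat M$.
Lemma~\ref{average}, applied to the original metric, gives (ii).
\end{proof}

\subsection{The converse for surfaces}\label{surfaces}

This subsection is needed only for the implication
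(i)~$\Rightarrow$~(ii) in complex dimension two. The estimate in
Step~2 uses Taubes' Fourier--Laplace method \cite{Ta}, which is applied
to $\db$ on cyclic coverings of class VII surfaces in \cite{Op} and
\cite[\S 3]{Li}. The passage from an estimate to a filling follows the
scheme of Boutet de Monvel \cite{Bo} and Marinescu--Dinh \cite{MD}.

\begin{proposition}\label{filling}
Let $M$ be a compact LCK surface with
$\Gamma=\langle\gamma\rangle\cong\Z$ and a positive automorphic
potential $\phi$. Then some regular level set $S$ of $\phi$ bounds a
Stein variety with isolated singularities.
\end{proposition}

\begin{proof}
A compact strictly pseudoconvex CR 3-manifold bounds such a variety as
soon as it has a CR embedding into some $\C^k$ (\cite{HL}, applied to
each component and followed by normalization). We construct this
embedding. Let $q=\chi(\gamma)$, which we may assume is less than $1$.
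Equip $M$ with the Hermitian metric $\omega_0=\phi^{-1}dd^c\phi$, and
$\tilde M$ with its pullback, which is complete.

\smallskip\noindent{\bf Step 1:}
For $\lambda\in\C^*$, let $L_\lambda$ be the flat line bundle on $M$
whose sections are the functions on $\tilde M$ with
$\gamma^*s=\lambda s$. We show that $H^1(M,L_\lambda)=0$ for all
$\lambda$ on some circle centred at $0$.

Fix a Hermitian holomorphic line bundle $E$ on $M$. Let $s\neq0$ be a
holomorphic section of $E\otimes L_\lambda$, viewed as a section of $E$
over $\tilde M$, and write $|\lambda|=q^{-a}$. The function $|s|\phi^a$
descends to $M$. At its maximum, $a\,dd^c\log\phi\leq-dd^c\log|s|$. The
right side is the curvature form of $E$, and the left side equals
$a\omega_0$ on the non-zero subspace $\ker\partial\phi$. So $a$ is
bounded above in terms of $E$. The set of $\lambda$ with
$H^0(M,E\otimes L_\lambda)\neq0$ is analytic, by Grauert's
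semicontinuity theorem. It is not all of $\C^*$, hence it is countable.

Taking $E=\calo_M$ and $E=K_M$ and using Serre duality, we find a
circle $|\lambda|=q^{-a}$ on which $H^0(M,L_\lambda)$ and
$H^2(M,L_\lambda)$ vanish. There, by Riemann--Roch,
$-\dim H^1(M,L_\lambda)=(c_1^2+c_2)/12$. The surface $M$ is not
K\"ahler (\cite{Va}), and $c_1^2+c_2\geq0$ for all non-K\"ahler
surfaces (\cite[Chapter VI, \S 1]{BHPV}). Hence $H^1(M,L_\lambda)=0$ on
this circle.

\smallskip\noindent{\bf Step 2:}
With this value of $a$, put $\|v\|^2=\int|v|^2\phi^{2a}\omega_0^2$, and
let $D=\db+\db^*$, the adjoint being taken for this norm. The same
integral over $M$ defines a norm $\|\cdot\|_M$ on $L_\lambda$-valued
forms when $|\lambda|=q^{-a}$. By Step~1 and Hodge theory,
$\|w\|_M\leq C\|Dw\|_M$ for all $L_\lambda$-valued $(0,1)$-forms $w$.
The constant can be chosen independent of $\lambda$, because these
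injective elliptic operators form a continuous family over a circle.

For a smooth compactly supported $(0,1)$-form $v$ on $\tilde M$, the
form $v_\lambda=\sum_{k\in\Z}\lambda^{-k}(\gamma^k)^*v$ is
$L_\lambda$-valued, and $D(v_\lambda)=(Dv)_\lambda$. By Parseval's
identity, the mean of $\|v_\lambda\|_M^2$ over the circle is $\|v\|^2$,
and likewise for $Dv$. Therefore
\begin{equation}\label{estimate}
\|v\|\leq C\|Dv\|.
\end{equation}
By completeness of the metric, \eqref{estimate} extends to all
$(0,1)$-forms $v$ such that $v$ and $Dv$ have finite norm.

\smallskip\noindent{\bf Step 3:}
Let $b$ be a regular value of $\phi$, $B=\{\phi<b\}$, and
$\Sigma=\{b/3\leq\phi\leq b\}$. We show that the maximal extension of
$\db$, acting on functions on $B$, has closed range for our norm.
Otherwise, its Hilbert adjoint $\db^*$ does not have closed range
either, and there are unit vectors
$v_k\in\operatorname{Dom}\db^*\cap(\ker\db^*)^\perp$ with
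$\db^*v_k\to0$. They lie in the closure of the range of $\db$, so
$\db v_k=0$.

The boundary of $B$ is compact and strictly pseudoconvex. By Kohn's
subelliptic estimate (\cite{FK}) and interior ellipticity, the $v_k$
are bounded in the Sobolev space $H^{1/2}(\Sigma)$. Passing to a
subsequence, we may assume that they converge in $L^2(\Sigma)$. Let
$\tau$ be a smooth function equal to $1$ on $\{\phi\leq b/3\}$ and to
$0$ on $\{\phi\geq b/2\}$. By \eqref{estimate},
\[
\|\tau(v_k-v_l)\|\leq
C'\bigl(\|\db^*(v_k-v_l)\|+\|v_k-v_l\|_{L^2(\Sigma)}\bigr)\longrightarrow0 .
\]
Hence the $v_k$ converge on all of $B$. The limit is a unit vector
which lies in $\ker\db^*$ and is orthogonal to it, a contradiction.
Consequently, for each $g\in\operatorname{Dom}\db$ there is a
holomorphic function $g'$ on $B$ with $\|g-g'\|\leq C''\|\db g\|$.

\smallskip\noindent{\bf Step 4:}
By Taylor's formula, each $p\in\Sigma$ is the centre of a coordinate
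ball $\{|z|<1\}$ carrying a holomorphic polynomial $h$ with $h(p)=0$
and
\[
\Re h\leq\phi-\phi(p)-\epsilon|z|^2 .
\]
Since $\Sigma$ is compact, $\epsilon>0$ can be taken independent of
$p$. Choose a regular value $c\in(b/3,b)$ with $b-c<\epsilon/8$, and
let $S=\{\phi=c\}$.

Fix $p\in S$, and a smooth function $\kappa$ with compact support in
its ball, equal to $1$ for $|z|\leq1/2$. Let $g_k=\kappa Pe^{kh}$, where
$P$ is $1$, $z_1$ or $z_2$. On $B\cap\operatorname{supp}d\kappa$ we have
$\Re h\leq-\epsilon/8$, so $\db g_k\to0$ uniformly on $B$ with all
derivatives. By Step~3 and interior elliptic estimates, there are
holomorphic functions $g_k'$ on $B$ such that $g_k-g_k'\to0$ in $C^1$
near $S$.

For $P=z_i$, the differential of $g_k$ at $p$ is $dz_i$. For $P=1$, we
have $g_k(p)=1$, while $g_k\to0$ at every other point of $S$. Thus
holomorphic functions on $B$ give local coordinates at each point of
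$S$ and separate the points of $S$. As $S$ is compact, finitely many of
them embed it.
\end{proof}

\end{document}
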